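\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\newcommand{\N}{\mathbb{N}}
\newcommand{\nrm}[1]{\|#1\|}
\newcommand{\Nrm}[1]{\Bigl\|#1\Bigr\|}
\newcommand{\mc}{\mathcal}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\maxsupp}{maxsupp}
\DeclareMathOperator{\minsupp}{minsupp}
\DeclareMathOperator{\suc}{succ}

\begin{document}
\title{A short proof of quasiminimality of mixed Tsirelson spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Manoussakis and Pelczar that the mixed Tsirelson spaces $T[(\mc{A}_n,\theta_n)_n]$ and $T[(\mc{S}_n,\theta_n)_n]$ are quasiminimal. The proof does not need their monotonicity assumption on the weights in the Schreier case.
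\end{abstract}
\maketitle

\section*{Introduction}

An infinite dimensional Banach space is \textit{quasiminimal} if any two of its infinite dimensional closed subspaces have isomorphic infinite dimensional subspaces. The notion comes from Gowers' dichotomies \cite{g}, and mixed Tsirelson spaces are natural examples on which to test it.

The first results concerned slowly decreasing weights. Schlumprecht space is complementably minimal \cite{as}, and $T[(\mc{S}_n,\theta_n)_n]$ is subsequentially minimal when $\theta=\sup_n\theta_n^{1/n}$ equals $1$ \cite{m}; see also \cite{klmt}. Manoussakis and Pelczar \cite[Theorems 3.1 and 4.10]{mp} proved quasiminimality for all spaces $T[(\mc{A}_n,\theta_n)_n]$, and for regular spaces $T[(\mc{S}_n,\theta_n)_n]$ such that $(\theta_n/\theta^n)_n$ decreases. Under the same condition, modified spaces were treated in \cite{kmp}.

The two classes are handled separately in \cite{mp}. For the families $\mc{A}_n$ the proof uses Krivine's theorem and a refinement of it, and then compares first $\ell_p$-averages and next averages of these. For the families $\mc{S}_n$ it uses auxiliary spaces $T[(\mc{S}_n[\mc{A}_k],\theta_n)_n]$ and the estimates of Androulakis and Odell \cite{ao} on averaging trees. Those estimates are the source of the monotonicity condition.

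We prove that every space in either class is quasiminimal (Theorem \ref{main}), using none of these tools. Beyond elementary facts on bases we quote only the existence of spreading models. The statement without monotonicity appeared in the first announcement of \cite{mp}, but we know of no earlier proof of it. We do not treat the further results of \cite{mp} on dual spaces and on subsequentially minimal subspaces.

We keep the general plan of \cite{mp}: find in every block subspace vectors whose norms grow at a prescribed geometric rate under admissible splitting, and transfer norming functionals between such vectors. Both steps become shorter. In the first we do not estimate a single average sharply. We add averages of all orders up to $k$ with geometric weights. Splitting the sum essentially lowers $k$, and the size of the sum increases with $k$, so the pigeonhole principle gives a suitable $k$. This adapts the approximate eigenvector idea from the proofs of Krivine's theorem by Rosenthal \cite{r} and Lemberg \cite{l}. In the second step we move functionals only to the right, which needs no auxiliary space and gives one inequality for both classes. Long sums then turn this inequality into an equivalence, a device used in \cite[Lemma 3.8]{mp} for spaces of Tzafriri type and their duals.

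The paper has three sections. Section 1 fixes notation common to the two classes. In Section 2 we construct the vectors just described (Theorem \ref{hom}). Section 3 contains the comparison inequality (Proposition \ref{shift}) and the proof of quasiminimality.

\section{Preliminaries}

For $x\in c_{00}$ and $E\subset\N$, $Ex$ is the restriction of $x$ to $E$. The \textit{range} of $x$ is the least interval containing $\supp x$. We write $E<F$ if $\max E<\min F$, and $x<y$ if $\supp x<\supp y$. Such sets or vectors are called \textit{successive}. Given a block sequence $(x_n)$ we put
$$
x_I=\sum_{n\in I}x_n,\qquad q_n=\maxsupp x_n,\qquad q_0=1.
$$

The family $\mc{A}_m$ consists of the subsets of $\N$ with at most $m$ elements. The Schreier families start from $\mc{S}_0=\mc{A}_1$, and $\mc{S}_{m+1}$ consists of $\emptyset$ and the unions of sets $F_1<\dots<F_d$ from $\mc{S}_m$ with $d\leq\min F_1$. Both sequences of families increase with $m$. Each family is closed under taking subsets and under moving elements to the right. Sets $E_1<\dots<E_d$ are $\mc{M}$-\textit{admissible} if $\{\min E_l: l\leq d\}\in\mc{M}$, and vectors are $\mc{M}$-admissible if their supports are.

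Throughout, $(\theta_m)\subset(0,1)$ tends to $0$, and either $\mc{F}_m=\mc{A}_m$ for all $m$ (case (A)) or $\mc{F}_m=\mc{S}_m$ for all $m$ (case (S)).

\begin{definition}
Let $K\subset c_{00}$ be the least set which contains all $\pm e_i^*$ and contains $\theta_m(f_1+\dots+f_d)$ whenever $f_1,\dots,f_d\in K$ are $\mc{F}_m$-admissible. The space $X=T[(\mc{F}_m,\theta_m)_m]$ is the completion of $c_{00}$ under $\nrm{x}=\sup_{f\in K}f(x)$.
\end{definition}

This includes the spaces $T[(\mc{F}_{k_n},\theta_n)_n]$ with $k_n\nearrow\infty$: give $\mc{F}_m$ the weight $\max\{\theta_n:k_n\geq m\}$. The set $K$ is closed under changes of signs and non-zero restrictions, so the basis is 1-unconditional. For $x\in c_{00}$ and any of the above families $\mc{M}$ put
$$
\nrm{x}_{\mc{M}}=\max\Bigl\{\sum_l\nrm{E_lx}:\ (E_l)\text{ is }\mc{M}\text{-admissible}\Bigr\}.
$$
The sets $E_l$ may be taken to be intervals, or else subsets of $\supp x$. By the definition of $K$,
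$$
\nrm{x}=\max\bigl\{\nrm{x}_\infty,\ \max_m\theta_m\nrm{x}_{\mc{F}_m}\bigr\}.
$$

\begin{notation}
In case (A) let $\alpha=\inf_{m\geq2}\log_m(1/\theta_m)$, so that $\theta_m\leq m^{-\alpha}$. If $\alpha\geq1$, then $K$ lies in the unit ball of $\ell_1$ and $X=c_0$, which is minimal. We therefore assume $0\leq\alpha<1$. (For a $p$-space in the sense of \cite{m,mp}, $\alpha=1-1/p$.) For $j\geq0$ put
\begin{align*}
\mc{M}_j&=\mc{A}_{2^j}, & \lambda&=2^\alpha &&\text{in case (A)},\\
\mc{M}_j&=\mc{S}_j, & \lambda&=\inf_m\theta_m^{-1/m} &&\text{in case (S)}.
\end{align*}
We write $\nrm{x}_j=\nrm{x}_{\mc{M}_j}$, so that $\nrm{x}_0=\nrm{x}$, and we put $\kappa=1/\theta_2$.
\end{notation}

In both cases the definition of the families gives
\begin{equation}\label{rec}
\nrm{x}_{j+1}=\max\Bigl\{\sum_l\nrm{E_lx}_j:\ (E_l)\text{ is }\mc{M}_1\text{-admissible}\Bigr\}.
\end{equation}
Since $\mc{M}_1\subset\mc{F}_2$, it follows by induction that
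\begin{equation}\label{step}
\nrm{x}_j\leq\nrm{x}_{j+1}\leq\kappa\nrm{x}_j.
\end{equation}

We need one observation on rapidly increasing sequences, of a kind going back to \cite{s}. Let $(x_n)$ be a block sequence in the unit ball, and let $M_1<M_2<\dots$ be positive integers such that
\begin{equation}\label{rapid}
\theta_mq_{n-1}\leq1\quad\text{whenever } m>M_n.
\end{equation}
Then
\begin{equation}\label{two}
\theta_m\nrm{x_I}_{\mc{F}_m}\leq2\quad\text{whenever } I\subset\{n:M_n<m\}.
\end{equation}
Indeed, for $n=\max I$ the vector $x_n$ contributes at most $1$, and the earlier vectors together contribute at most $\theta_mq_{n-1}$.

Unfolding the definition of $f\in K$ gives a \textit{tree-analysis} $(f_t)_{t\in T}\subset K$. Here $(T,\prec)$ is a finite tree whose root, the least node, carries $f$. Terminal nodes carry functionals $\pm e_i^*$. For any other node $t$, with set of immediate successors $\suc t$, we have $f_t=\theta_{m(t)}\sum_{s\in\suc t}f_s$, and the summands are $\mc{F}_{m(t)}$-admissible. Functionals at incomparable nodes have disjoint ranges. We put $w(t)=\prod_{s\prec t}\theta_{m(s)}$, the product over the strict predecessors of $t$. Thus $f$ agrees with $w(t)f_t$ on $\supp f_t$.

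\section{Homogeneous vectors in block subspaces}

We give a name to the property obtained in \cite[Lemma 2.7 and Corollary 4.9]{mp} for $\ell_p$-averages and special averages.

\begin{definition}
A normalized vector $x\in c_{00}$ is $(C,M)$-homogeneous if
$$
C^{-1}\lambda^j\leq\nrm{x}_j\leq C\lambda^j,\qquad 0\leq j\leq M.
$$
\end{definition}

\begin{theorem}\label{hom}
There is a constant $C$, depending only on $\theta_2$, such that every block subspace of $X$ contains a $(C,M)$-homogeneous vector for every $M\in\N$.
\end{theorem}

The theorem follows from two applications of the next statement, in which $C_0=5\kappa$.

\begin{proposition}\label{scale}
Let $(x_n)$ be a normalized block sequence and let $\mu>\lambda$. There are vectors $y_k$ in the linear span of $(x_n)$ and numbers $0<B_1\leq B_2\leq\dots$ with the following properties.
\begin{enumerate}
\item[(a)] For each $j\geq0$ and all sufficiently large $k$,
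$$
C_0^{-1}\mu^jB_{k-j}\leq\nrm{y_k}_j\leq C_0\mu^jB_{k-j}.
$$
\item[(b)] If $\sup_n\max_{j\leq n}\lambda^{-j}\nrm{x_n}_j<\infty$, then $\limsup_kB_k^{1/k}\leq\mu/\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{hom}]
Apply the proposition with $\mu=2^{1/M}\lambda$ to a normalized block sequence in the given subspace $Y$. By (a), for large $k$ the vector $y=y_k/\nrm{y_k}$ satisfies
\begin{equation}\label{both}
C_0^{-2}\,\frac{B_{k-M}}{B_k}\,\lambda^j\leq\nrm{y}_j\leq2C_0^2\lambda^j,\qquad 0\leq j\leq M.
\end{equation}
Using the upper estimate for $M=1,2,\dots$ in tails of $Y$, we obtain a normalized block sequence in $Y$ which satisfies the hypothesis of (b).

Now fix $M$ and start again from this sequence. This time $\limsup_kB_k^{1/k}\leq2^{1/M}$, so $B_k\leq3B_{k-M}$ for infinitely many $k$. Hence \eqref{both} gives the theorem with $C=3C_0^2$.
\end{proof}

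We prove Proposition \ref{scale} for each class in turn. The hypothesis of (b) passes to subsequences, so we may take subsequences freely.

\subsection{The spaces $T[(\mc{A}_n,\theta_n)_n]$}

\begin{proof}[Proof of Proposition \ref{scale} in case (A)]
By \cite{bs} we may pass to a subsequence which generates a spreading model. This means that for every finite sequence of scalars $v$ the limit
$$
|v|=\lim\Nrm{\sum_iv(i)x_{n_i}},\qquad n_1<n_2<\dots,\quad n_1\to\infty,
$$
exists. By unconditionality, deleting entries of $v$ does not increase $|v|$. Let $\phi(N)=|(1,\dots,1)|$, with $N$ entries. Define by concatenation
$$
v_0=(1),\qquad v_{k+1}=\bigl(1,\tfrac{\mu}{2}v_k,\tfrac{\mu}{2}v_k\bigr),
$$
and put $B_k=|v_k|$. The entries of $v_k$ form a binary tree, whose $i$-th generation consists of $2^i$ entries equal to $(\mu/2)^i$, for $0\leq i\leq k$. Deleting the last generation leaves $v_{k-1}$. Hence $(B_k)$ is non-decreasing and
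\begin{equation}\label{Bk}
(\mu/2)^k\phi(2^k)\leq B_k\leq\sum_{i=0}^k(\mu/2)^i\phi(2^i).
\end{equation}
Since $\mu>2^\alpha$, there is $m\geq2$ with $\theta_m=m^{-\beta}$ and $2^\beta<\mu$. From $\phi(m^l)\geq(m\theta_m)^l$ we get $\phi(N)\geq N^{1-\beta}/m$ for all $N$. Thus $B_k\to\infty$.

(a) For $j\leq k$, the sequence $v_k$ consists of $2^j$ successive copies of $(\mu/2)^jv_{k-j}$, together with the entries of the generations $i<j$. Put $y_k=\sum_iv_k(i)x_{n+i}$. Here $n$ is so large that, for every $j\leq k$, each of the $2^j$ corresponding pieces of $y_k$ has norm within a factor $2$ of $(\mu/2)^jB_{k-j}$. The ranges of these pieces have fewer than $2^{j+1}$ non-empty intersections with any $2^j$ successive intervals. Therefore
$$
\tfrac12\mu^jB_{k-j}\leq\nrm{y_k}_j\leq4\mu^jB_{k-j}+\sum_{i<j}\mu^i,
$$
and (a) follows because $B_k\to\infty$.

(b) By \eqref{Bk} it suffices to show that $\phi(N)=O(N^\gamma)$ for every $\gamma>1-\alpha$. This is trivial for $\gamma\geq1$, so let $1-\alpha<\gamma<1$. By the hypothesis of (b), after passing to a subsequence we have \eqref{rapid} and, for some constant $R$,
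$$
\nrm{x_n}_{\mc{A}_d}\leq Rd^\alpha,\qquad d\leq M_n.
$$
Fix $L$ and let $Q$ be the maximum of $\nrm{x_I}/(\#I)^\gamma$ over non-empty $I\subset\{1,\dots,L\}$. Take $I$ attaining it and put $N=\#I$. If $Q>1$, then $\nrm{x_I}=\theta_m\sum_{l=1}^m\nrm{E_lx_I}$ for some $m\geq2$ and intervals $E_1<\dots<E_m$.

The vectors $x_n$ with $n\in I$ and $M_n<m$ contribute at most $2$, by \eqref{two}. Among the others, let $N_l$ be the number supported in $E_l$. Each remaining $x_n$ meets $d_n\leq m\leq M_n$ of the intervals, and $\sum_nd_n\leq2m$, because an interval cuts at most two vectors. By H\"older's inequality,
\begin{align*}
QN^\gamma&\leq2+m^{-\alpha}\Bigl(Q\sum_lN_l^\gamma+R\sum_nd_n^\alpha\Bigr)\\
&\leq2+m^{1-\gamma-\alpha}QN^\gamma+2RN^{1-\alpha}.
\end{align*}
Hence $Q\leq(2+2R)/(1-2^{1-\gamma-\alpha})$. This bound does not depend on $L$, which proves (b).
\end{proof}

\subsection{The spaces $T[(\mc{S}_n,\theta_n)_n]$}

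Here we use iterated averages, as in \cite{ad,ao}, but we need to analyse only one averaging step. We use auxiliary norms of the kind considered in \cite{ao}:
$$
\nrm{x}_{j,d}=\max\Bigl\{\sum_{l=1}^d\nrm{E_lx}_j:\ E_1<\dots<E_d\Bigr\}.
$$
They increase with $d$, and $\nrm{x}_j=\nrm{x}_{j,1}\leq\nrm{x}_{j,d}\leq\nrm{x}_{j+1}$ if $d\leq\minsupp x$. We say that a block sequence $(x_n)$ has \textit{profile} $(\rho_j)_{j\geq0}$ if
$$
\rho_j=\lim_d\lim_n\nrm{x_n}_{j,d}\in(0,\infty),\qquad j\geq0.
$$
By \eqref{step} and diagonalization, every normalized block sequence has a subsequence with a profile. The next lemma shows that averaging shifts the profile.

\begin{lemma}\label{aver}
Let $(x_n)$ be a block sequence in the unit ball with profile $(\rho_j)_{j\geq0}$, and put $\rho_{-1}=\sup_{m\geq1}\theta_m\rho_{m-1}$. There is a block sequence of averages of $(x_n)$ along which $\nrm{\cdot}_{j,d}$ tends to $\rho_{j-1}$ for all $j\geq0$ and $d\geq1$.
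\end{lemma}

\begin{proof}
Passing to a subsequence, we may assume \eqref{rapid}, $\minsupp x_n\geq n^2$, and
$$
\nrm{x_n}_{j,d}\leq(1+1/n)\rho_j\qquad\text{for } j\leq M_n,\ d\leq q_{n-1}.
$$
Put $u_N=\frac1N\sum_{N<n\leq2N}x_n$, where $N$ runs through the powers of $2$.

Splitting each summand into at most $d\leq N$ pieces gives an $\mc{S}_1$-admissible family. So \eqref{rec} yields $\nrm{u_N}_j\geq\frac1N\sum_{N<n\leq2N}\nrm{x_n}_{j-1,d}$ for $j\geq1$. Letting $N\to\infty$ and then $d\to\infty$, we get $\liminf_N\nrm{u_N}_j\geq\rho_{j-1}$. Since $\nrm{u_N}\geq\theta_m\nrm{u_N}_m$ for every $m$, this holds for $j=0$ too. In particular $\rho_{-1}\leq1$.

For the upper estimate let $\emptyset\neq I\subset(N,2N]$. We claim that
\begin{equation}\label{up}
\nrm{x_I}_j\leq\max_{n\in I}\nrm{x_n}_j+(1+1/N)\rho_{j-1}\#I,\qquad 1\leq j\leq M_{\min I}.
\end{equation}
Indeed, write $\nrm{x_I}_j=\sum_{l=1}^d\nrm{E_lx_I}_{j-1}$ with $E_1<\dots<E_d$ and $d\leq\min E_1$. The vectors $x_n$ with $q_n<d$ contribute nothing. The first of the others contributes at most $\nrm{x_n}_j$. Each later one has $d\leq q_{n-1}$, and contributes at most $\nrm{x_n}_{j-1,d}\leq(1+1/N)\rho_{j-1}$. This proves \eqref{up}.

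Given any $m$, apply \eqref{two} to $\{n\in I:M_n<m\}$, and apply \eqref{up} with $j=m$ to the rest of $I$. We get $\theta_m\nrm{x_I}_m\leq3+(1+1/N)\rho_{-1}\#I$, and hence the same bound for $\nrm{x_I}$. Together with \eqref{up} and \eqref{step}, this gives
$$
\nrm{x_I}_j\leq3\kappa^j+(1+1/N)\rho_{j-1}\#I,\qquad 0\leq j\leq N.
$$
An interval cuts at most two of the vectors $x_n$. Therefore
$$
\nrm{u_N}_{j,d}\leq5d\kappa^j/N+(1+1/N)\rho_{j-1},\qquad 0\leq j\leq N,
$$
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{scale} in case (S)]
We may assume that $(x_n)$ has a profile $(\rho_j)_{j\geq0}$. Iterating Lemma \ref{aver}, we obtain for each $i\geq1$ the positive number
\begin{equation}\label{rho}
\rho_{-i}=\sup_{m\geq1}\theta_m\rho_{m-i}
\end{equation}
and a block sequence of $(x_n)$ along which $\nrm{\cdot}_j\to\rho_{j-i}$ for all $j\geq0$. Put
$$
B_k=\sum_{i=1}^k\mu^i\rho_{-i}.
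$$
Since $\mu>\lambda$, there is $m$ with $\theta_m\mu^m>1$. By \eqref{rho} we have $\rho_{-lm}\geq\theta_m^l\rho_0$, so $B_k\to\infty$.

(a) Choose $z_1<\dots<z_k$ in the span of $(x_n)$, with $\minsupp z_1\geq k$, such that $\nrm{z_i}_j$ is within a factor $2$ of $\rho_{j-i}$ for all $j\leq k$. Put $y_k=\sum_{i=1}^k\mu^iz_i$. By \eqref{rec} and \eqref{step},
$$
\nrm{y_k}_j\leq\sum_{i=1}^k\mu^i\nrm{z_i}_j\leq\nrm{y_k}_{j+1}\leq\kappa\nrm{y_k}_j.
$$
For $j<k$ the sum in this formula is within a factor $2$ of
$$
\sum_{i=1}^k\mu^i\rho_{j-i}=\mu^jB_{k-j}+\sum_{i=1}^j\mu^i\rho_{j-i}.
$$
The last term does not depend on $k$, and $B_k\to\infty$. This proves (a).

(b) Since $\rho_j\leq\limsup_n\nrm{x_n}_{j+1}$, there is $R$ with $\rho_j\leq R\lambda^j$ for all $j\geq0$. As $\theta_m\leq\lambda^{-m}$, formula \eqref{rho} extends this bound inductively to all negative $j$. Hence $B_k\leq R\sum_{i=1}^k(\mu/\lambda)^i$, which proves (b).
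\end{proof}

\section{Quasiminimality in the spaces $T[(\mc{F}_n,\theta_n)_n]$}

We can now turn to the main result.

\begin{theorem}\label{main}
For every sequence $(\theta_n)\subset(0,1)$ tending to $0$, the spaces $T[(\mc{A}_n,\theta_n)_n]$ and $T[(\mc{S}_n,\theta_n)_n]$ are quasiminimal. More precisely, any two block subspaces of such a space contain block sequences which are equivalent, with a constant depending only on $\theta_2$.
\end{theorem}

\subsection{Two lemmas on admissible families}

For a non-empty set $F\in\mc{F}_m$, $m\geq1$, let $j(F)$ be the least $j\geq0$ with $F\in\mc{M}_{j+1}$. Since $\mc{F}_m\subset\mc{M}_m$, we have $j(F)<m$. In case (S) the first lemma is a variant of \cite[Lemma 4.3(2)]{mp}.

\begin{lemma}\label{replace}
Let $F_1<\dots<F_r$ be non-empty sets whose union is in $\mc{F}_m$. Let $G_1<\dots<G_r$ satisfy $G_i\in\mc{M}_{j(F_i)}$ and $\min G_i\geq2\min F_i$. Then $\bigcup_iG_i\in\mc{F}_m$.
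\end{lemma}

\begin{proof}
In case (A) we have $\#G_i\leq2^{j(F_i)}\leq\#F_i$.

In case (S) we use induction on $m$, starting from the trivial case $m=0$. Write $\bigcup_iF_i$ as a union of sets $A_1<\dots<A_d$ from $\mc{S}_{m-1}$ with $d\leq\min F_1$. For each $l$, the union of the $G_i$ with $F_i\subset A_l$ is in $\mc{S}_{m-1}$ by the inductive hypothesis. There are at most $d-1$ other indices $i$, and for them $G_i\in\mc{S}_{m-1}$ because $j(F_i)<m$. So $\bigcup_iG_i$ is a union of fewer than $2d\leq\min G_1$ successive members of $\mc{S}_{m-1}$.
\end{proof}

A \textit{bundle} in a tree-analysis $(f_t)_{t\in T}$ is a non-empty subset $J$ of some $\suc t$, or the set consisting of the root. We write $w(J)$ for the common value of $w$ on $J$, and put
$$
f_J=\sum_{s\in J}f_s,\qquad j(J)=j\bigl(\{\minsupp f_s:s\in J\}\bigr).
$$
Note that $j(J)=0$ if $J$ is a single node.

\begin{lemma}\label{subst}
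Let $J_1,\dots,J_r$ be bundles with $f_{J_1}<\dots<f_{J_r}$. Let $z_1<\dots<z_r$ be vectors with $\minsupp z_i\geq2\minsupp f_{J_i}$. Then
$$
\sum_iw(J_i)\nrm{z_i}_{j(J_i)}\leq\Nrm{\sum_iz_i}.
$$
\end{lemma}

\begin{proof}
We use induction on the height of the tree. If some bundle is the root, then $r=1$ and there is nothing to prove.

Otherwise, consider an immediate successor $s$ of the root which strictly precedes some of the bundles. Replace those bundles by the single bundle $\{s\}$, and replace the corresponding vectors by their sum. Since the $f_{J_i}$ were successive, $s$ neither belongs to another of the bundles nor lies between two of its members. So the hypotheses are preserved. By the inductive hypothesis for $f_s$, the left-hand side does not decrease.

We may thus assume that all bundles consist of immediate successors of the root $t$. Then $w(J_i)=\theta_m$ with $m=m(t)$. For each $i$ choose $\mc{M}_{j(J_i)}$-admissible subsets of $\supp z_i$ realizing $\nrm{z_i}_{j(J_i)}$. By Lemma \ref{replace} all these sets together are $\mc{F}_m$-admissible, and the inequality follows.
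\end{proof}

\subsection{Equivalent block sequences}

\begin{proposition}\label{shift}
Let $I_1<I_2<\dots$ be a partition of $\N$ into finite intervals. Let $(x_n)$ be a block sequence and $M_1<M_2<\dots$ positive integers such that, for all $k$ and all $n\in I_k$,
\begin{enumerate}
\item $x_n$ is $(C,M_n)$-homogeneous,
\item $\minsupp x_n\geq2q_{n-1}$,
\item $\theta_mq_{n-1}\leq1/\#I_k$ whenever $m>M_n$.
\end{enumerate}
Put $D=6\kappa C^2+2$. Then for all $(a_n)\in c_{00}$,
$$
\Nrm{\sum_na_nx_n}\leq D\Nrm{\sum_na_nx_{n+1}}+4\sum_k\max_{n\in I_k}|a_n|.
$$
\end{proposition}

\begin{proof}
By unconditionality we may assume that all $a_n$ and $x_n$ are non-negative. Put $x=\sum_na_nx_n$ and $z=\sum_na_nx_{n+1}$. It suffices to estimate $f(x)$ for a non-negative $f\in K$ with $\supp f\subset\supp x$. Fix a tree-analysis of $f$, and say that a node $s$ is \textit{inside} $x_n$ if $\supp f_s\subset\supp x_n$. If the root is inside some $x_n$, then $f(x)\leq a_n$ and we are done. Assume it is not. From now on we consider only indices $n$ with $f(x_n)>0$.

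If $f_s(x_n)>0$ and $s$ is not inside $x_n$, then the range of $f_s$ contains an endpoint of the range of $x_n$. So a set of pairwise incomparable nodes contains at most two such $s$.

Among the nodes having an immediate successor inside $x_n$, consider the minimal ones. None of them is inside $x_n$, so there are at most two. Every terminal node inside $x_n$ is preceded by one of them. Hence one of them, which we call $t_n$, satisfies
\begin{equation}\label{tn}
f(x_n)\leq2w(t_n)f_{t_n}(x_n).
\end{equation}
(This choice plays the role of \cite[Lemmas 2.4 and 4.5]{mp}.) We divide the indices into two classes.

\smallskip
CASE 1. The indices $n$ with $m(t_n)\leq M_n$.

Let $J_n$ be the bundle of immediate successors of $t_n$ inside $x_n$, and put $j_n=j(J_n)<M_n$. At most two other immediate successors of $t_n$ act on $x_n$. By \eqref{tn}, \eqref{step} and (1),
$$
f(x_n)\leq2w(J_n)\bigl(\nrm{x_n}_{j_n+1}+2\bigr)
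\leq6\kappa\,w(J_n)\nrm{x_n}_{j_n}
\leq6\kappa C^2w(J_n)\nrm{x_{n+1}}_{j_n}.
$$
By (2), Lemma \ref{subst} applies to the bundles $J_n$ and the vectors $a_nx_{n+1}$. So these indices contribute at most $6\kappa C^2\nrm{z}$ to $f(x)$.

\smallskip
CASE 2. The indices $n$ with $m(t_n)>M_n$.

Let $P_k$ be the set of such indices in $I_k$. Discard $n\in P_k$ if there is $n'\in P_k$ such that either $t_{n'}$ strictly precedes $t_n$, or $t_{n'}=t_n$ and $n'>n$. In the first event $w(t_n)\leq\theta_{m(t_{n'})}$. In the second, $f_{t_n}(x_n)\leq\theta_{m(t_{n'})}q_{n'-1}$. In both, \eqref{tn} and (3) give $f(x_n)\leq2/\#I_k$.

For the remaining $n\in P_k$ the nodes $t_n$ are distinct and pairwise incomparable. So at most two of the functionals $f_{t_n}$ are not supported in $\supp x_{I_k}$, since the range of such a functional contains an endpoint of the range of $x_{I_k}$. Discard these indices too, using $f(x_n)\leq1$. Altogether the indices discarded from $P_k$ contribute at most $4\max_{n\in I_k}a_n$ to $f(x)$.

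For the surviving indices, taken over all $k$, the functionals $f_{t_n}$ have disjoint ranges. As $f_{t_n}(x_n)>0$, they are successive in the order of $n$, and $\minsupp f_{t_n}\leq q_n$. Apply Lemma \ref{subst} to the bundles $\{t_n\}$ and the vectors $a_nx_{n+1}$. With \eqref{tn}, it shows that the surviving indices contribute at most $2\sum_na_nw(t_n)\leq2\nrm{z}$.

Adding the contributions proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Every infinite dimensional closed subspace of $X$ contains an isomorphic copy of a block subspace, so it suffices to prove the second assertion. It is clear for $X=c_0$, the case set aside in Section 1. Let $Y$ and $Z$ be block subspaces.

For each $k\geq1$ there is $L_k$ such that every sum of $L_k$ successive normalized vectors has norm at least $2^k$. Indeed, in case (A) we have $m\theta_m>1$ for some $m$, because $\alpha<1$, and a sum of $m^l$ such vectors has norm at least $(m\theta_m)^l$. In case (S) a sum of $2l$ such vectors has norm at least $\theta_1l$.

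Partition $\N$ into intervals $I_1<I_2<\dots$ with $\#I_k=2L_k$. Using $\theta_m\to0$ and Theorem \ref{hom}, choose in turn $M_1,x_1,M_2,x_2,\dots$ satisfying (1)--(3) of Proposition \ref{shift}, with $x_n\in Y$ for odd $n$ and $x_n\in Z$ for even $n$. Put
$$
y_k=\sum_{n\in I_k,\ n\text{ odd}}x_n\in Y,\qquad z_k=\sum_{n\in I_k,\ n\text{ even}}x_n\in Z.
$$
For $(b_k)\in c_{00}$ let $y=\sum_kb_ky_k$ and $z=\sum_kb_kz_k$. The shift $x_n\mapsto x_{n+1}$ carries $y_k$ to $z_k$, and carries $z_k$ to $y_k-x_{\min I_k}+x_{\min I_{k+1}}$. Hence Proposition \ref{shift} gives
$$
\nrm{y}\leq D\nrm{z}+4\sum_k|b_k|,\qquad
\nrm{z}\leq D\nrm{y}+(2D+4)\sum_k|b_k|.
$$
Since $\nrm{y_k},\nrm{z_k}\geq2^k$, unconditionality gives $|b_k|\leq2^{-k}\min(\nrm{y},\nrm{z})$. Thus $\sum_k|b_k|\leq\min(\nrm{y},\nrm{z})$, and the sequences $(y_k)$ and $(z_k)$ are $(3D+4)$-equivalent.
\end{proof}

\end{document}
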